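\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\HH{\mathbb{H}}
\newcommand\eps{\varepsilon}
\newcommand\I{{\mathrm{I}}}
\newcommand\II{{\mathrm{II}}}
\newcommand\ee{\mathbf{e}}
\newcommand\h{\mathbf{h}}
\newcommand\kk{\mathbf{k}}
\newcommand\w{\mathbf{w}}
\newcommand\B{\mathcal{B}}
\newcommand\LL{\mathcal{L}}
\newcommand\QQ{\mathcal{Q}}

\begin{document}

\title[Power savings for the Erd\H{o}s--Straus equation]{Power savings and short intervals for the mean number of solutions to the Erd\H{o}s--Straus equation}
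\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D68, 11N37; secondary 11L05, 11F72}

\begin{abstract}
Let $f(n)$ count the representations of $4/n$ as a sum of three unit fractions, and let $f_\I(n)$ and $f_\II(n)$ count those of Type I and Type II. We show that there is an absolute constant $\delta>0$ such that both $\sum_{n\le N}f_\I(n)$ and $\sum_{n\le N}f_\II(n)$ have the form $NP(\log N)+O(N^{1-\delta})$ with $P$ a cubic polynomial, and such that
$$\sum_{N<p\le N+H}f(p)\asymp H\log^2N\qquad\text{whenever } N^{1-\delta}\le H\le N.$$
The main ingredient is an equidistribution estimate for the congruence $ef\equiv1\bmod 4a^2$ which, on average over $a$, passes the classical level $2/3$.
\end{abstract}

\maketitle

\section{Introduction}

Write $f(n)$ for the number of triples $(x,y,z)\in\N^3$ with
\begin{equation}\label{es}
\frac4n=\frac1x+\frac1y+\frac1z .
\end{equation}
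Erd\H{o}s and Straus conjectured that $f(n)$ is positive for every $n\ge2$. Vaughan \cite{V} proved that the exceptions are very sparse; see \cite{Tr} for a recent improvement. This paper is about the average size of $f$.

Following Elsholtz and Tao \cite{ET}, we say that a solution has \emph{Type I} if $n\mid x$ and $(n,yz)=1$, and \emph{Type II} if $n\mid y$, $n\mid z$ and $(n,x)=1$. The numbers of such solutions are $f_\I(n)$ and $f_\II(n)$, and $f(p)=3f_\I(p)+3f_\II(p)$ for odd primes $p$. The main theorem of \cite{ET} states that
\begin{equation}\label{old}
\begin{gathered}
\sum_{n\le N}f_\I(n)\asymp\sum_{n\le N}f_\II(n)\asymp N\log^3N,\qquad \sum_{p\le N}f_\II(p)\asymp N\log^2N,\\
N\log^2N\ll\sum_{p\le N}f_\I(p)\ll N\log^2N\log\log N .
\end{gathered}
\end{equation}
It was conjectured there that the factor $\log\log N$ is superfluous. Jiang \cite{Ji} has recently traced this factor to progressions of modulus $N^{1-o(1)}$.

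For the sums over integers we obtain the complete main term, with an error that saves a power of $N$.

\begin{theorem}[Average over the integers]\label{main1}
There are an absolute constant $\delta>0$ and cubic polynomials $P_\I,P_\II$ such that
$$\sum_{n\le N}f_j(n)=NP_j(\log N)+O(N^{1-\delta})\qquad(j=\I,\II).$$
The leading coefficients of $P_\I$ and $P_\II$ are $\frac5{32}\mathfrak S$ and $\frac1{16}\mathfrak S$, where $\mathfrak S:=\prod_p(1-\frac1p)^2(1+\frac2p)$.
\end{theorem}

For the sums over primes we obtain the exact order of magnitude in every interval whose length falls short of $N$ by at most a small power.

\begin{theorem}[Average over primes in short intervals]\label{main2}
There is an absolute constant $\delta>0$ such that, for large $N$ and $N^{1-\delta}\le H\le N$,
$$\sum_{N<p\le N+H}f_\I(p)\asymp H\log^2N,\qquad \sum_{N<p\le N+H}f_\II(p)\asymp H\log^2N.$$
\end{theorem}

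Thus $\sum_{N<p\le N+H}f(p)\asymp H\log^2N$, and the case $H=N$ contains the bound conjectured in \cite{ET}. By subtraction, Theorem \ref{main1} also gives asymptotics in short intervals.

\begin{remark}
We do not obtain an asymptotic formula for $\sum_{p\le N}f(p)$. That appears to require lower bounds for primes in progressions to moduli close to $N$, which our methods do not give. The constant $\delta$ is very small and we have not computed it.
\end{remark}

The difficulty lies with Type I solutions. These correspond to $n=4acd-f$ with $ef=4a^2d+1$, and when $c$ is small we need the distribution of $(a,d,e,f)$ with a power saving at \emph{every} scale. If $d$ is much larger than $a$, we fix $a$ and face the divisor function in a progression modulo $4a^2$. The classical level of distribution $2/3$, due to Selberg and Hooley, corresponds to $d>a$. If $a$ is much larger than $d$, we fix $d$ and count Heegner points on $\Gamma_0(4d)\backslash\HH$. This approach goes back to Duke, Friedlander and Iwaniec \cite{DFI}. We use the idea of Grimmelt and Merikoski \cite{GM1,GM2} of controlling exceptional eigenvalues by counting close pairs of points. It works for $a>d$.

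Both methods stop at $a=d$. The scales within a small power of $N$ of this line form a positive proportion of all scales, and cannot be discarded in either theorem. Our main new result, Proposition \ref{longd}, crosses the line. We write the stationary point of a Kloosterman sum modulo $a^2$ as a fraction $u/v$ and use reciprocity to pass to the modulus $uv$, in the spirit of Hooley \cite{Ho}. After switching from $a$ to a complementary divisor, the remaining variables run over a lattice. There we can use shifts as in Burgess \cite{Bu} and Friedlander and Iwaniec \cite{FI1}.

The divisor sums are treated in Sections \ref{sec-d} and \ref{sec-a}, and the theorems are deduced in Sections \ref{sec-int} and \ref{sec-prime}. The general results that we quote are stated in the appendix. We write $\ee(t):=\exp(2\pi it)$, and $\bar a$ for a modular inverse. Implied constants may depend on the arbitrarily small number $\eps>0$. The divisor bound $\tau(n)\ll n^\eps$ is used freely.

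\section{Coordinates for Type I and Type II solutions}

\begin{lemma}\label{param}
Let $n\in\N$, and write $b:=ce-a$.
\begin{itemize}
\item[(i)] The formula $(x,y,z)=(abdn,acd,bcd)$ puts the Type I solutions in bijection with the $(a,c,d,e,f)\in\N^5$ such that $d$ is square-free, $(c,f)=1$, and
$$ef=4a^2d+1,\qquad n=4acd-f.$$
One has $4abd=ne+1$. If $y\le z$, then $ce\ge2a$ and $n/4<acd\le3n/4$.
\item[(ii)] The formula $(x,y,z)=(abd,acdn,bcdn)$ puts the Type II solutions in bijection with the $(a,c,d,e)\in\N^4$ such that $d$ is square-free, $(e,ad)=1$, and $n=4acde-4a^2d-e$.
\end{itemize}
\end{lemma}

\begin{proof}
This is \cite[Propositions 2.2 and 2.6, Lemma 2.8]{ET} with a different normalisation. The dilation $(a,b,c,d)\mapsto(\lambda a,\lambda b,\lambda c,d/\lambda^2)$ makes $d$ square-free in exactly one way. Positivity of $b$ is automatic, since $bf=an+c$ in (i) and $4abd=n+e$ in (ii). The conditions $(c,n)=1$ and $(abd,n)=1$ of \cite{ET} are equivalent to $(c,f)=1$ and $(e,ad)=1$ respectively.
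\end{proof}

Let $\mathcal V$ be the set of $(a,d,e,f)\in\N^4$ with $ef=4a^2d+1$. It is symmetric in $e$ and $f$, so the estimates below also hold with these two variables interchanged.

A \emph{coefficient modulo $q$} is a function $G(a,d,e,f)$ with $|G|\le1$ and period $q$ in each variable. For $A,D,F,Z\ge1$, a \emph{$Z$-weight at scale $(A,D,F)$} is a smooth function $W(a,d,f)$ supported on $[\frac A2,2A]\times[\frac D2,2D]\times[\frac F2,2F]$ with
$$\partial_a^i\partial_d^j\partial_f^kW\ll_{i,j,k}Z^{i+j+k}A^{-i}D^{-j}F^{-k}.$$
We always write $X:=AD$. The densities in the $d$ and $a$ directions are
$$\Theta_G(a,f):=\frac1{qf}\sum_{\substack{d\bmod qf\\ f\mid4a^2d+1}}G(a,d,e,f),\qquad 
\Theta'_G(d,f):=\frac1{qf}\sum_{\substack{a\bmod qf\\ f\mid4a^2d+1}}G(a,d,e,f),$$
where $e=(4a^2d+1)/f$. Finally, $\chi_d:=(\frac{-16d}{\cdot})$, and $\rho_d(f)$ is the number of $a\bmod f$ with $f\mid4a^2d+1$. Thus $\rho_d(f)=1_{(f,2d)=1}\prod_{p\mid f}(1+\chi_d(p))$.

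\section{Divisor sums I}\label{sec-d}

\begin{proposition}[Equidistribution in $d$]\label{longd}
There is an absolute constant $0<\eta<1$ with the following property. Suppose that $A\ll D^{1+\eta}$ and $F^2\ll A^2D$, and put $Z:=X^\eta$. Then for every coefficient $G$ modulo $q\le Z$ and every $Z$-weight $W$ at scale $(A,D,F)$,
$$\sum_{\mathcal V}GW=\sum_{a,f}\Theta_G(a,f)\int W(a,t,f)\,dt+O(X^{1-\eta}).$$
\end{proposition}

We shall need a moment estimate of Burgess type.

\begin{lemma}\label{moment}
Let $r$ be square-free and $(\lambda,r)=1$. Put $\psi(y):=\ee(\lambda\bar y/r)$ if $(y,r)=1$, and $\psi(y):=0$ otherwise. For $\ell\in\N$ and $\mathcal T\subset\{1,\dots,T\}$,
$$\sum_{y,y'\bmod r}\Big|\sum_{t\in\mathcal T}\psi(y+ty')\Big|^{2\ell}\ll_\ell r^\eps(r^2T^\ell+rT^{2\ell}).$$
\end{lemma}

\begin{proof}
Expand the power. The $O_\ell(T^\ell)$ tuples $(t_1,\dots,t_{2\ell})$ in which every value is repeated give the first term. Otherwise some $t_i$ differs from the rest, and we put $\Pi:=\prod_{j\ne i}(t_i-t_j)$. The sum over $y,y'$ factors over the primes $p\mid r$.

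Suppose that $p\nmid\Pi$. The terms with $y'=0$ give at most $p$. In the others write $y=\beta y'$. The sum over $y'$ is then $p-1$ or $-1$, according as the rational function $\sum_j\pm1/(\beta+t_j)$ vanishes at $\beta$ or not. This function has a pole, so it has at most $2\ell$ zeros. Hence the complete sum modulo $r$ is $O_\ell(r^{1+\eps}(\Pi,r))$. Now sum over the $t_j$, using $\sum_{0<t\le T}(t,r)\le T\tau(r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{longd}]
We may assume that $X$ is large. Write $S\lesssim S'$ for $S\ll Z^{O(1)}S'$. We shall introduce several cutoffs of the form $Z^C$. Each exponent $C$ is an absolute constant, large in terms of the exponents that precede it, and $\eta$ is chosen last.

\smallskip
\emph{Step 1: Poisson summation.} Put $E:=A^2D/F$ and $Q:=4q$. The function $W^*(a,e,f):=W(a,(ef-1)/4a^2,f)$ is supported on $e\asymp E$ and obeys the corresponding derivative bounds. For fixed $a$, view $G$ as a function of $(e,f)$, equal to zero unless $4a^2\mid ef-1$. On the set $ef\equiv1\bmod a^2$ it depends only on the classes of $a,e,f,(ef-1)/a^2$ modulo $Q$.

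Apply Poisson summation in $(e,f)$ modulo $Qa^2$, with frequencies $\h=(h_1,h_2)$. The terms with $h_1=0$ add up to exactly the stated main term. By repeated integration by parts, the others may be truncated smoothly to the box
$$\B:=\{|h_1|\le H_1,\ |h_2|\le H_2\},\qquad H_1:=Z^3A^2/E,\quad H_2:=Z^3A^2/F.$$
We may assume that $H_1\ge1$. With $Y:=(H_1H_2)^{1/2}=Z^3A/\sqrt D$ we then have
$$1\le H_1\ll Y\ll H_2\le Y^2,\qquad H_1<A/2 .$$

For a unit $x\bmod a$, put
$$K(a,x,\h):=\frac1{Q^2a}\sum_{\substack{e,f\bmod Qa^2\\ e\equiv x\bmod a}}G\cdot\ee\Big(\frac{h_1e+h_2f}{Qa^2}\Big).$$
Suppose that $u\equiv xv\bmod a$ with $(uv,Qa)=1$. The relevant pairs $(e,f)$ are
$$e\equiv u\bar v(1+ai),\qquad f\equiv v\bar u(1-ai+a^2j)\qquad(i\bmod Qa,\ j\bmod Q).$$
For given $u,v$, the value of $G$ depends only on $a,i,j$ modulo $Q$. Also
$$h_1e+h_2f\equiv\overline{uv}\,\big(h_1u^2+h_2v^2+ai(h_1u^2-h_2v^2)+a^2jh_2v^2\big)\bmod Qa^2.$$
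Summing over $i$ in classes modulo $Q$, we find that $K$ vanishes unless
\begin{equation}\label{am}
h_1u^2-h_2v^2=am
\end{equation}
for an integer $m$. In that case
\begin{equation}\label{K}
K(a,x,\h)=\beta(a,m,h_2)\,\ee\Big(\frac{\overline{uv}(h_1u^2+h_2v^2)}{Qa^2}\Big),
\end{equation}
where $\beta=\beta_{u,v}$ has period $Q$ in each variable and $|\beta|\le1$.

The error to be estimated is $(D/A)\Sigma+O(1)$, where
$$\Sigma:=\sum_a\ \sum_{\substack{x\bmod a\\(x,a)=1}}\ \sum_{h_1\ne0,\,h_2}w(a,\h)K(a,x,\h).$$
Here $w$ is $AD^{-1}a^{-3}$ times the truncated Fourier transform of $W^*$. It is supported on $a\in[\frac A2,2A]$, $\h\in\B$, and
\begin{equation}\label{lip}
w\ll1,\qquad \partial_aw\lesssim1/A,\qquad\partial_{h_i}w\lesssim1/H_i .
\end{equation}
We must show that $\Sigma\ll A^2/Z$.

Let $n_a(x)$ count the $\h\in\B$ with $h_1\ne0$ and $h_1x^2\equiv h_2\bmod a$. If $(h_1,a)=g$, then $h_2$ is a non-zero multiple of $g$. There are $O(Y^2/g^2)$ such $\h$, and each occurs for $O(gX^\eps)$ units $x$. Two of them can share an $x$ only if $h_1h_2'/g^2\equiv h_1'h_2/g^2\bmod a/g$. By the divisor bound,
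\begin{equation}\label{na}
\sum_xn_a(x)\ll X^\eps Y^2,\qquad\sum_xn_a(x)^2\ll X^\eps Y^2(1+Y^2/A).
\end{equation}
The first estimate settles the case $D\ge Z^8A$. From now on, therefore, $Y^2\lesssim A,D\lesssim Y^2$. The same estimate disposes of the terms with $0<|h_1|\le H_1/Z^C$. So we may assume that $w$ vanishes on $h_1=0$ and still satisfies \eqref{lip}.

\smallskip
\emph{Step 2: changing the modulus.} Take a cutoff $M=Z^C$ and put
$$U:=M\sqrt{YH_2},\qquad V:=M\sqrt{YH_1}.$$
Then $UV=M^2Y^2$ and $H_1U^2=H_2V^2=M^2Y^3$. Let $\mathcal R$ be the set of coprime pairs $(u,v)\in(U,2U]\times(V,2V]$ with $(uv,Q)=1$. Let $\nu_a(x)$ count those with $(uv,a)=1$ and $u\equiv xv\bmod a$, and let $\nu_a$ be the mean of $\nu_a(x)$ over the units $x$. M\"obius inversion gives
$$\phi(a)\nu_a=\frac{UV}{\zeta(2)}\prod_{p\mid Qa}\frac{p-1}{p+1}+O(X^\eps U).$$
Hence
\begin{equation}\label{nu}
\frac1{\nu_a}=\Big(1+O\Big(\frac{X^\eps}M\Big)\Big)\frac{\zeta(2)a}{UV}\prod_{p\mid Q,\ p\nmid a}\frac{p+1}{p-1}\sum_{s\mid a,\ s\le M}\frac{\mu^2(s)}s .
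\end{equation}
Moreover
$$\sum_x|\nu_a(x)-\nu_a|^2=\frac1{\phi(a)}\sum_{\chi\ne\chi_0}\Big|\sum_{(u,v)\in\mathcal R}\chi(u)\bar\chi(v)\Big|^2\ll X^\eps UV.$$
For the last bound, remove the coprimality conditions by M\"obius inversion and apply Cauchy--Schwarz and \eqref{fourth}. A common divisor $g$ of $u,v$ contributes $O(X^\eps\sqrt{UV}/g)$ to the square root of the sum.

By \eqref{na} and Cauchy--Schwarz, we may insert the factor $\nu_a(x)/\nu_a$ into $\Sigma$ and then drop the error in \eqref{nu}. The cost is $O(Z^{O(1)}A^2/M)$ with an exponent independent of $M$, which is acceptable. The sum over $x$ has now become a sum over $(u,v)$, and \eqref{K} applies.

Next we use the reciprocity law
$$\frac{\overline{uv}}{Qa^2}+\frac{\overline{Qa^2}}{uv}\equiv\frac1{Qa^2uv}\bmod1.$$
By \eqref{am}, $h_1u^2+h_2v^2$ is congruent to $am$ modulo $v$ and to $-am$ modulo $u$. The exponential in \eqref{K} is therefore $\ee(\lambda m\bar a/uv)+O(Z^{O(1)}Y^{-3})$, where $\lambda$ is a unit depending only on $u,v,Q$. This error is negligible.

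We have $m\ne0$ because $0<|h_1|<v^2$, and clearly $|m|\lesssim Y$. We sum over $m$ instead of $a$. Then $\h$ runs over the lattice
$$\Lambda_m:=\{\h\in\Z^2:m\mid h_1u^2-h_2v^2\}$$
of index $|m|$, and $a=a_m(\h):=(h_1u^2-h_2v^2)/m$ is linear in $\h$. Absorb the factors from \eqref{nu} into $w$ and $\beta$, at a cost of $X^\eps$. It remains to show, for each $s\le M$ and a given absolute constant $C_0$, that
\begin{equation}\label{goal}
\sum_{(u,v)\in\mathcal R}\ \sum_{0<|m|\lesssim Y}\Big|\sum_{\h\in\Lambda_m}w(a_m(\h),\h)\varphi_m(\h)\Big|\ll Y^4Z^{-C_0},
\end{equation}
where, with $a=a_m(\h)$,
$$\varphi_m(\h):=\beta(a,m,h_2)1_{s\mid a}1_{(a,uv)=1}\,\ee(\lambda m\bar a/uv).$$

\smallskip
\emph{Step 3: discarding degenerate parameters.} If $|m|\le Y/Z^C$, then for given $u,v,h_1$ the variable $h_2$ lies in an interval of length $\lesssim H_2/Z^C$. By the divisor bound these terms contribute $\lesssim Y^3+Y^4/Z^C$. So we may assume that $Y\lesssim|m|$.

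Put $g=(m,v^2)$. On $\Lambda_m$ we have $g\mid h_1$, and $h_1$ determines $h_2$ modulo $m/g$. Thus the inner sum in \eqref{goal} has $\ll H_1+Y^2/|m|\lesssim Y$ non-zero terms. We may therefore discard the triples $(u,v,m)$ for which either $(m,uv)$ or the powerful part of $uv$ exceeds a further cutoff $Z^C$, since these form a proportion $O(X^\eps Z^{-C/4})$.

Call the remaining triples \emph{admissible}. For each of them let $r$ be the product of the primes $p\,\|\,uv$ with $p\nmid m$. Then $uv/r\lesssim1$.

\smallskip
\emph{Step 4: shifting.} Let $\kappa$ be the absolute constant of Lemma \ref{lattice} below, and put $T:=\lceil Y^{\kappa/8}\rceil$ and $\ell:=\lceil24/\kappa\rceil$. Take a further cutoff $Z^C$. By the pigeonhole principle, the set $\mathcal S_m:=\Lambda_m\cap(TZ^C)^{-1}\B$ satisfies $Y/T^2\lesssim|\mathcal S_m|$.

Replace $\h$ by $\h+t\kk$, and average over $\kk\in\mathcal S_m$ and $1\le t\le T$. By \eqref{lip} the weight changes by $\lesssim Z^{-C}$, which is acceptable. We are left with
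\begin{equation}\label{shifted}
\sum_{(u,v,m)\text{ admissible}}\ \sum_{\substack{\h\in\Lambda_m\cap\B\\h_1\ne0}}\frac1{|\mathcal S_m|}\sum_{\kk\in\mathcal S_m}\Big|\frac1T\sum_{t\le T}\varphi_m(\h+t\kk)\Big|.
\end{equation}
Here $\varphi_m(\h+t\kk)$ is a bounded function of $t$ with period $Q':=Qsuv/r\lesssim1$, multiplied by $\psi(y+ty')$, where
$$y:=\bar m\,a_m(\h),\qquad y':=\bar m\,a_m(\kk)\qquad\bmod r.$$
The function $\psi$ is as in Lemma \ref{moment} and depends only on $u,v,r$.

Let $\mathcal E_{u,v,r}$ be the set of $(y,y')$ for which the sum of $\psi(y+ty')$ over the $t\le T$ in some class modulo $Q'$ exceeds $T/(Q'Z^C)$ in absolute value. Here $Z^C$ is our last cutoff. The terms of \eqref{shifted} with $(y,y')\notin\mathcal E_{u,v,r}$ are acceptable. Since $T^\ell\ge r$, Lemma \ref{moment} gives
\begin{equation}\label{exc}
|\mathcal E_{u,v,r}|\lesssim Y^2.
\end{equation}

\smallskip
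\emph{Step 5: counting collisions.} Suppose that $(u,v,m)$ and $(u,v,m')$ are admissible with the same $r$, and that $\bar m\,a_m(\h)\equiv\overline{m'}\,a_{m'}(\h')\bmod r$. Then $(uv/r)(\h,\h')$ lies in the lattice $\LL=\LL(u,v,m,m')\subset\Z^4$ defined by
\begin{equation}\label{L}
\begin{aligned}
m&\mid h_1u^2-h_2v^2,&\qquad m'&\mid h_1'u^2-h_2'v^2,\\
v&\mid h_1m'^2-h_1'm^2,&u&\mid h_2m'^2-h_2'm^2.
\end{aligned}
\end{equation}
By \eqref{minima}, there are $\lesssim|\LL\cap\B^2|$ such pairs $(\h,\h')$ in $\B^2$. The same holds for the pairs $(\kk,\kk')$. By Cauchy--Schwarz, \eqref{exc} and Lemma \ref{lattice}, the number of $(u,v,m,\h,\kk)$ with $(y,y')\in\mathcal E_{u,v,r}$ is
$$\lesssim\Big(\sum_{u,v}\sum_{r\mid uv}Y^2\Big)^{1/2}\Big(\sum_{u,v,m,m'}|\LL\cap\B^2|^2\Big)^{1/2}\lesssim Y^{5-\kappa/2}.$$
These contribute $\lesssim T^2Y^{4-\kappa/2}\ll Y^{4-\kappa/4}$ to \eqref{shifted}. This proves \eqref{goal} once $\eta$ is small enough.
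\end{proof}

\begin{lemma}\label{lattice}
There is an absolute constant $\kappa>0$ such that, for $\eta$ small enough,
$$\sum_{u,v,m,m'}|\LL\cap\B^2|^2\ll Y^{6-\kappa},$$
where $(u,v,m)$ and $(u,v,m')$ range over admissible triples.
\end{lemma}

\begin{proof}
There are $\lesssim Y$ choices of $\h$. Given $\h$, the conditions \eqref{L} leave $\lesssim1+H_1/V\ll1$ choices of $h_1'$, and then $\lesssim1+H_2/(UY)\ll1$ choices of $h_2'$. So $|\LL\cap\B^2|\lesssim Y$ always.

Put $R:=Y^\kappa$, and take $\eta$ so small that all our powers of $Z$ are at most $R$. It suffices to show that
\begin{equation}\label{rich}
|\LL\cap\B^2|\ge Y/R
\end{equation}
holds for only $R^{O(1)}Y^{7/2}$ quadruples, with an exponent independent of $\kappa$. Indeed, the sum is then $\ll Y^6/R+R^{O(1)}Y^{11/2}$.

Assume \eqref{rich}. We first find a non-zero vector of $\LL$ with
\begin{equation}\label{special}
h_1=0,\qquad h_2\ll R^2Y,\qquad h_1'\ll R^2H_1,\qquad h_2'\ll R^2H_2 .
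\end{equation}
If $\LL\cap\B^2$ contains two independent vectors, then $|\LL\cap R^2\B^2|\gg R^3Y$ by \eqref{minima}. Sort these points by the value of $h_1$ and by the interval of length $R^2Y$ containing $h_2$. There are $O(R^2Y)$ classes, so some difference satisfies \eqref{special}.

Otherwise $\LL\cap\B^2$ consists of multiples of a single vector in $O(R/Y)\B^2$. That vector satisfies \eqref{special} unless $h_1\ne0$. If $h_1\neq0$, then $H_1\gg Y/R$, so $h_1,h_2\ll R^2$. Since $m$ divides the non-zero integer $h_1u^2-h_2v^2$, this case occurs for only $R^{O(1)}Y^3$ quadruples.

Take a vector as in \eqref{special}. We may multiply it by bounded powers of $(mm',uv)\le R^2$, and this lets us cancel factors in \eqref{L} as though $mm'$ and $uv$ were coprime. We obtain a non-zero vector $(0,mi,vj,k)$ with
\begin{equation}\label{two}
m'\mid ju^2-kv,\qquad u\mid im'^2-km,
\end{equation}
$$|i|\le R^{O(1)},\qquad|j|\le R^{O(1)}(H_1/Y)^{1/2},\qquad|k|\le R^{O(1)}H_2 .$$

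Suppose first that $j=0$. Then we may take $k=m'k_0$ with $|k_0|\le R^{O(1)}H_2/Y$, and $u\mid im'-k_0m$. If $im'\ne k_0m$, the divisor bound for $u$ gives $R^{O(1)}YVH_2\le R^{O(1)}Y^{7/2}$ quadruples. If $im'=k_0m$, then $i\ne0$ and $m\mid im'$, which gives $R^{O(1)}Y^3$.

Now suppose that $j\ne0$. This forces $H_1\ge Y/R^{O(1)}$, so $U,V,H_2$ all lie within a factor $R^{O(1)}$ of $Y$. If $i=0$, we may take $k=uk_0$ with $|k_0|\le R^{O(1)}$. Then $m'$ divides $u(ju-k_0v)$, which is non-zero because $v\nmid j$. This gives $R^{O(1)}Y^3$ quadruples.

If $i\ne0$, fix $i,j,k,u,m'$. By \eqref{two}, $(k,m')$ divides $(ju^2,m')$ and $(k,u)$ divides $(im'^2,u)$, so both are at most $R^{O(1)}$. Hence \eqref{two} leaves $R^{O(1)}$ choices of $v$ and $m$, and the total is again $R^{O(1)}Y^3$.
\end{proof}

\section{Divisor sums II}\label{sec-a}

In this section $d$ is fixed and square-free. Put $\Delta:=4d$, $\Gamma:=\Gamma_0(\Delta)$ and
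$$\QQ:=\{(a,e,f)\in\Z\times\N^2:ef-\Delta a^2=1\}.$$
To $v=(a,e,f)\in\QQ$ attach the primitive form $Q_v(x,y):=\Delta fx^2-2\Delta axy+ey^2$, of discriminant $-16d$, and its root $z_v:=(a+i/\sqrt\Delta)/f\in\HH$. Substitution of the matrix $(\begin{smallmatrix}p&r\\\Delta s&t\end{smallmatrix})\in\Gamma$ sends $(a,e,f)$ to
$$\big(a(pt+\Delta rs)-fpr-est,\ \ et^2-2\Delta art+\Delta fr^2,\ \ fp^2-2\Delta aps+\Delta es^2\big).$$
So $\Gamma$ acts on $\QQ$, and $\Gamma_q:=\Gamma(q)\cap\Gamma_0(q\Delta)$, which has index at most $q^4$, preserves classes modulo $q$. We view these groups in $\mathrm{PSL}_2(\R)$, where they act freely.

Any matrix of $\mathrm{SL}_2(\Z)$ taking $Q_v$ to $Q_{v'}$ lies in $\Gamma$, because modulo $\Delta$ both Gram matrices have the shape $\mathrm{diag}(0,\text{unit})$. Thus $\Gamma\backslash\QQ$ injects into the form class group, and the class number formula gives $|\Gamma\backslash\QQ|\ll\sqrt d\,L(1,\chi_d)$. For a coefficient $G$ modulo $q$, put
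\begin{equation}\label{sigma}
\sigma_d(G):=\frac{\sqrt\Delta}{\operatorname{vol}(\Gamma_q\backslash\HH)}\sum_{v\in\Gamma_q\backslash\QQ}G(v)\ll L(1,\chi_d).
\end{equation}
Let $\varrho$ denote hyperbolic distance.

\begin{lemma}[Close pairs]\label{pairs}
For $T\ge1$, the pairs $(v,v')\in\QQ^2$ with $\cosh\varrho(z_v,z_{v'})\le T$ form $O((dT)^\eps(\sqrt d+T))$ orbits under $\Gamma$.
\end{lemma}

\begin{proof}
The number $t:=2\cosh\varrho(z_v,z_{v'})=ef'+e'f-2\Delta aa'$ is an integer, and $t=2$ only if $v=v'$. It suffices to show that each $t\ge3$ gives $O((dt)^\eps)$ orbits.

Let $I_v$ be the fractional ideal $(1,z_v)$ of the ring of integers of $\Q(\sqrt{-d})$. It has norm $1/(\Delta f)$. The order of discriminant $-16d$ has conductor $2$ or $4$, so the class of $I_v$ determines the orbit of $v$ up to $O(1)$ choices.

The number $\xi:=Q_{v'}(z_v,1)=\Delta f'(z_v-z_{v'})(z_v-\overline{z_{v'}})$ lies in $I_v^2$, and $|\xi|^2=(t^2-4)/f^2$. So $\xi I_v^{-2}$ is an integral ideal of norm $\Delta^2(t^2-4)$, and there are $O((dt)^\eps)$ such ideals. Each determines the class of $I_v^2$, and hence, by genus theory, the orbit of $v$ up to $O(d^\eps)$ choices. Once a representative $v$ is fixed, $\xi$ is determined up to a unit.

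Finally, $\xi$ and $t$ determine $v'$. Indeed, two real forms with the same value at $(z_v,1)$ differ by some $\lambda Q_v$, and their values of $t$ then differ by $2\lambda$.
\end{proof}

\begin{proposition}[Equidistribution of orbits]\label{orbit}
Let $A,F,Z\ge1$, and suppose that $P:=\min(A,F,A^2d/F)/d\ge1$. Let $W(a,f)$ be a Lipschitz function supported on $[-2A,2A]\times[\frac F2,2F]$ with $W\ll1$, $\partial_aW\ll Z/A$ and $\partial_fW\ll Z/F$. Then for every coefficient $G$ modulo $q$,
$$\sum_{\QQ}GW=\sigma_d(G)\iint W\,\frac{da\,df}f+O\big((AF)^\eps q^2ZAP^{-1/24}\big).$$
\end{proposition}

\begin{proof}
We may assume that $P$ is large, and we omit factors $(AF)^\eps$. Define $\Psi$ on $\HH$ by $\Psi((a+i/\sqrt\Delta)/f):=W(a,f)$. It is supported on
$$|x|\ll x_0:=A/F,\qquad y\asymp y_0:=1/(F\sqrt\Delta),$$
and its hyperbolic integral is $\sqrt\Delta\iint W\,da\,df/f$. Put
$$R:=\sqrt{\Delta P},\qquad L:=\frac{x_0}{Ry_0}=\frac A{\sqrt P},\qquad\alpha:=P^{-1/24},\qquad\Psi_1(x+iy):=\Psi(x+iy/R).$$
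Let $g_1\ge0$ be a standard even bump function of mass $1$ on $[-\alpha,\alpha]$. Let $h,k$ be the transforms, as in the appendix, of
$$g(r):=\sqrt R\,\big(g_1(r-\log R)+g_1(r+\log R)\big).$$
By \eqref{kbound}, $k\ll\alpha^{-2}1_{\cosh\varrho\le2R}$. We shall replace $\Psi$ by
$$\Psi_2(z):=\int_\HH k(z,z')\Psi_1(z')\,d\mu(z').$$

\emph{The approximation.} Write $y=Vy_0$. The integrand vanishes unless $V\gg1$ and $|x-x'|\ll x_0\sqrt V/L$, which confines $z'$ to a set of area $O(\sqrt V)$. Hence $\Psi_2\ll\alpha^{-2}\sqrt V$. The points $z_v$ have $V\ll F$. By the divisor bound, the support of $\Psi_2$ contains $O(1+A/V+A/(L\sqrt V))$ of them in each dyadic range of $V$. Since $\sqrt F$ and $A/L$ are at most $A/\sqrt P$, the points with $V>\sqrt P$ contribute $O(\alpha^{-2}AP^{-1/4})$ to $\sum_v|\Psi_2(z_v)|$.

For $V\le\sqrt P$, replace $x'$ by $x$ in $\Psi_1$. This costs $O(\alpha^{-2}ZV/L)$ at each point, and $O(\alpha^{-2}ZA/L)$ in all. By \eqref{abel} we are left with
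$$\int\exp(-r/2)\,g(r)\,\Psi(x+iy\exp(r)/R)\,dr.$$
Only the bump at $r=\log R$ contributes, so this equals $\Psi(z)+O(Z\alpha1_{V\asymp1})$. Altogether $\sum_v|\Psi(z_v)-\Psi_2(z_v)|\ll ZA\alpha$.

\emph{The main term.} By unfolding, $\sum_vG(v)\Psi_2(z_v)$ is the integral over $\Gamma_q\backslash\HH$ of the product of
$$\mathcal K(z):=\sum_{v\in\QQ}G(v)k(z_v,z)\quad\text{and}\quad\mathcal P(z):=\sum_{\gamma\in\Gamma_q}\Psi_1(\gamma z).$$
We have $h(i/2)=R(1+O(\alpha))$ and $\int\Psi_1=R^{-1}\int\Psi$. So the mean value of $\mathcal K$ gives the stated main term, with error $O(A\alpha)$. Let $\mathcal K_0$ be $\mathcal K$ minus its mean. By Cauchy--Schwarz it is enough to prove
\begin{equation}\label{norms}
\|\mathcal P\|_2^2\ll\frac{A^2}{P\Delta},\qquad\|\mathcal K_0\|_2^2\ll\alpha^{-4}q^4\Delta P^{3/4}.
\end{equation}

\emph{The first norm.} We have $\|\mathcal P\|_2^2\le\sum_{\gamma\in\Gamma}\int_\HH|\Psi_1(z)\Psi_1(\gamma z)|\,d\mu$. Translations contribute $O(L(1+x_0))$. If $\gamma=(\begin{smallmatrix}p&r\\s&t\end{smallmatrix})$ with $s\ne0$, the integrand vanishes unless $|sz+t|\asymp|s\gamma z-p|\asymp1$. Thus $|s|\ll1/(Ry_0)$ and $p,t\ll1+|s|x_0$, and the integral is $O(1/(|s|Ry_0))$. As $pt\equiv1\bmod s$, there are $O(1+|s|x_0^2)$ pairs $(p,t)$. Summing over the multiples $s$ of $\Delta$ gives
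$$\|\mathcal P\|_2^2\ll L\Big(1+x_0+\frac1{\Delta x_0}\Big)+\frac{L^2}\Delta\ll\frac{LA}{\Delta P}+\frac{L^2}\Delta\ll\frac{A^2}{P\Delta}.$$

\emph{The second norm.} Over the non-constant spectrum,
$$\|\mathcal K_0\|_2^2=\int|h(t_\varphi)|^2\Big|\sum_{v\in\Gamma_q\backslash\QQ}G(v)\varphi(z_v)\Big|^2d\varphi .$$
Let $h_0(t):=\int_{1/2}^1\big(\frac{\sin(st/4)}{st/4}\big)^4ds$. This is the Fourier transform of an even $C^2$ function supported on $[-1,1]$, and $h_0(t)\gg(1+|t|)^{-4}$ on the spectrum. With $\theta:=|\operatorname{Im}t|\le1/4$ we get
$$|h(t)|^2\ll\frac{R^{1+2\theta}}{\alpha^4(1+|t|)^4}\ll\alpha^{-4}RP^{1/4}h^*(t),\qquad h^*(t):=(3+\Delta^{it}+\Delta^{-it})h_0(t).$$
By \eqref{kbound}, the kernel of $h^*$ satisfies $k^*\ll1_{\cosh\varrho\le2}+\Delta^{-1/2}1_{\cosh\varrho\le2\Delta}$. Since $h^*(i/2)>0$, we may restore the constant function and apply \eqref{pretrace}. This gives
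$$\|\mathcal K_0\|_2^2\ll\alpha^{-4}RP^{1/4}\sum_{v\in\Gamma_q\backslash\QQ}\ \sum_{v'\in\QQ}|k^*(z_v,z_{v'})|.$$
The double sum is $O(q^4\sqrt\Delta)$ by Lemma \ref{pairs}, and \eqref{norms} follows.
\end{proof}

From now on $\eta$ is the constant of Proposition \ref{longd}, and $\eta':=\eta/1000$. Note that $A\gg D^{1+\eta}$ implies $A/D\gg X^{\eta/3}$.

\begin{corollary}[Equidistribution in $a$]\label{longa}
Suppose that $A\gg D^{1+\eta}$ and $F^2\ll A^2D$. Let $G$ be a coefficient modulo $q\le X^{\eta'}$, and let $W$ be an $X^{\eta'}$-weight at scale $(A,D,F)$. Then for each square-free $d$,
$$\sum_{a,e,f:\ (a,d,e,f)\in\mathcal V}GW=\sum_f\Theta'_G(d,f)\int W(t,d,f)\,dt+O(AX^{-\eta'}).$$
\end{corollary}

\begin{proof}
If $F\le\sqrt{AD}$, sum over $a$ in classes modulo $qf$. The error is $O(X^{2\eta'}F^{1+\eps})$, which is acceptable. Otherwise $P\gg X^{\eta/6}$. Put $J:=q\lceil A/F\rceil$ and
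$$\widetilde W(a,f):=\frac1{Jf}\max\Big(0,1-\frac{|a|}{Jf}\Big)\int W(t,d,f)\,dt.$$
Then $\sum_\QQ G\widetilde W$ is exactly the stated main term. Apply Proposition \ref{orbit} to $W$, and also to $(JF/A)\widetilde W$ with $JF$ in place of $A$, which does not decrease $P$. Since $W$ and $\widetilde W$ have the same integral, the claim follows.
\end{proof}

\section{Asymptotics for $\sum_{n\le N}f_\I(n)$ and $\sum_{n\le N}f_\II(n)$}\label{sec-int}

Call a function of several complex variables \emph{regular} if it is holomorphic, with polynomial growth, whenever all the real parts are sufficiently small. Suppose that $c_n\ge0$ and that $s^4\sum c_nn^{-1-s}$ is regular. Smooth the cutoff $n\le N$ from above and below at relative scale $N^{-\delta}$, and shift the contour. For small $\delta$ this gives $\sum_{n\le N}c_n=NP(\log N)+O(N^{1-\delta/2})$ with $\deg P\le3$.

To continue our Dirichlet series we use a simple version of a lemma of Batyrev and Tschinkel \cite{BT}.

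\begin{lemma}\label{contour}
Let $\ell_1,\dots,\ell_n$ be real linear forms in $(s,\w)=(s,w_1,\dots,w_j)$, any $n-1$ of which span all linear forms in $\w$ when $s=0$. Let $\mathbf c\in\R^j$ satisfy $\ell_i(1,\mathbf c)\ne0$ for all $i$. Let $h$ be regular, with $h\ll_B(1+|s|)^{O_B(1)}(1+|\w|)^{-B}$ for all $B$. For small $\operatorname{Re}s>0$ put
$$I(s):=\int_{\operatorname{Re}\w=\mathbf c\operatorname{Re}s}\frac{h(s,\w)}{\ell_1\cdots\ell_n}\,d\w .$$
Then $s^{n-j}I(s)$ is regular. Its value at $0$ is $h(0)$ times a constant independent of $h$.
\end{lemma}

\begin{proof}
We induct on $j$; the case $j=0$ is trivial. After a linear change of the variables $\w$, every form that involves $\w$ involves $w_1$. We may also perturb $\mathbf c$ to be generic.

Move $\operatorname{Re}w_1$ to a small fixed positive value. In the new integral the forms involving $\w$ are bounded away from zero when $|\operatorname{Re}s|$ is small enough. The other forms are multiples of $s$, and there are at most $n-j-1$ of them.

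Each residue is a linear combination of integrals of the same kind, with $j-1$ variables and at most $n-1$ forms. The spanning hypothesis is inherited, and $n-1$ forms occur only in the terms where $h$ has not been differentiated. The claim now follows by induction.
\end{proof}

Fix a smooth $\omega\ge0$ which vanishes on $[\frac23,\infty)$ and satisfies $\omega(\xi)+\omega(1-\xi)=1$.

\subsection*{Type II}
Put $\xi:=a/(ce)$ and $\xi':=1/(4acd)$, so that $n=4acde(1-\xi-\xi')$. Exchanging $y$ and $z$ replaces $\xi$ by $1-\xi$. Hence $f_\II(n)=2\sum\omega(\xi)$, summed over the tuples of Lemma \ref{param}(ii).

Let $\omega_1$ be smooth, equal to $1$ on $[0,0.25]$ and to $0$ beyond $0.3$. Let $\Omega(s,w_1,w_2)$ be the Mellin transform of $(1-\xi-\xi')^{-1-s}\omega(\xi)\omega_1(\xi')$. Integration by parts shows that $w_1w_2\Omega$ has the properties required of $h$. By Mellin inversion, $\sum f_\II(n)n^{-1-s}$ is the integral of $2(2\pi i)^{-2}4^{w_2-1-s}\Omega$ against
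$$\sum_{a,c,d,e}\frac{\mu^2(d)1_{(e,ad)=1}}{a^{1+s+w_1-w_2}\,c^{1+s-w_1-w_2}\,d^{1+s-w_2}\,e^{1+s-w_1}}$$
over $\operatorname{Re}w_i=\frac1{10}\operatorname{Re}s$. This series is a product of four zeta functions and a regular Euler product, whose value at the origin is $\mathfrak S$. Lemma \ref{contour} applies with $n=6$ and $j=2$, and gives the asymptotic formula.

By the last assertion of that lemma, the leading coefficient is unchanged if we replace the arithmetic factor by $\mathfrak S$ and the sums by integrals over $[1,\infty)$. In logarithmic coordinates it is therefore
$$\tfrac12\mathfrak S\operatorname{vol}\{(t_a,t_d,t_e)\in\R_+^3:t_a+t_d+t_e\le1,\ 2t_a+t_d\le1\}=\tfrac1{16}\mathfrak S .$$

\subsection*{Type I}
Now put $\xi:=f/(4acd)=1-n/(4y)$. Exchanging $y$ and $z$ replaces $\xi$ by $1-\xi+1/(ne+1)$. So $f^*(n):=2\sum\omega(\xi)$ equals $(1+O(1/n))f_\I(n)$, and by \eqref{old} it suffices to treat $f^*$.

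Let $\Omega(s,w)$ be the Mellin transform of $(1-\xi)^{-1-s}\omega(\xi)$. Detecting $(c,f)=1$ by M\"obius inversion, we obtain
\begin{equation}\label{dir}
\sum_n\frac{f^*(n)}{n^{1+s}}=\frac2{2\pi i}\int_{\operatorname{Re}w=\frac1{10}\operatorname{Re}s}\frac{\Omega(s,w)}{4^{1+s-w}}\,\zeta(1+s-w)\,\mathcal D(s-w,w)\,dw,
\end{equation}
where
$$\mathcal D(v,w):=\sum_{\mathcal V}\mu^2(d)\sum_{k\mid f}\mu(k)(kad)^{-1-v}f^{-w}.$$
Adding a regular function to $\mathcal D$ changes \eqref{dir} by a function with at most a simple pole, by Lemma \ref{contour}. So we may work modulo regular functions.

Put $\varpi(t):=\omega(t/(1+t))$, so that $\varpi(t)+\varpi(1/t)=1$. Split $\mathcal D$ into four pieces by the cutoffs
$$\varpi\big((f^2/4a^2d)^{\pm1}\big)\,\varpi\big((a/d^{1+\eta})^{\pm1}\big).$$
In the two pieces where $f\gg e$, replace $f$ by $4a^2d/e$ in the smooth factors. The relative change in $f$ is $O(1/a^2d)$, so the resulting error is regular. In those pieces we use Sections \ref{sec-d} and \ref{sec-a} with $e$ and $f$ interchanged.

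Decompose each piece by a smooth dyadic partition of unity. This produces $Z$-weights with $Z=1+|v|+|w|$. Let $\eta'':=\eta'/10$, and suppose first that $Z\le X^{\eta''}$. The terms with $k>X^{\eta''}$ contribute $O(X^{1-\eta''/2})$ to the weighted count, by the divisor bound. If $A\gg D^{1+\eta}$, apply Corollary \ref{longa} to the rest with $G=1_{k\mid f}$. If $A\ll D^{1+\eta}$, write $\mu^2(d)=\sum_{j^2\mid d}\mu(j)$, discard $j>X^{\eta''}$ in the same way, and apply Proposition \ref{longd} with $G=1_{k\mid f}1_{j^2\mid d}$. After the sums over $j$ and $k$ in the main terms are completed, the total error is $O(X^{1-\eta''/2})$.

For $Z>X^{\eta''}$ the error is trivially $O(ZX^{1-\eta''/2})$. Each weighted count enters $\mathcal D$ with a factor $X^{-1+O(|\operatorname{Re}v|+|\operatorname{Re}w|)}$, so the errors sum to a regular function.

Modulo regular functions, each piece is therefore
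\begin{equation}\label{model}
\sum_{k,a,d,u}\mu(k)\frac{r(a,d,ku)}{ku}(kad)^{-1-v}f^{-w}\,\varpi\big((f^2/4a^2d)^{\pm1}\big)\varpi\big((a/d^{1+\eta})^{\pm1}\big),
\end{equation}
where $f=ku$ or $f=4a^2d/u$ according to the first sign. According to the second sign, either
$$r(a,d,m)=1_{(m,2a)=1}\prod_{p\nmid m}(1-p^{-2})$$
and the sum over $d$ is an integral over $[1,\infty)$, or
$$r(a,d,m)=\mu^2(d)\rho_d(m)$$
and the sum over $a$ is an integral over $[1,\infty)$.

\begin{lemma}\label{series}
With either of these conventions, let
$$\mathcal Z(z):=\sum_{k,a,d,u}\frac{\mu(k)\,r(a,d,ku)}{k^{2+z_0}a^{1+z_1}d^{1+z_2}u^{1+z_3}}.$$
Then $z_1z_2z_3\mathcal Z$ is regular, and its value at $0$ is $\frac34\mathfrak S$.
\end{lemma}

\begin{proof}
In the first case $\mathcal Z$ is $z_2^{-1}\zeta(1+z_1)\zeta(1+z_3)$ times an absolutely convergent Euler product.

In the second case the integral over $a$ gives $1/z_1$. For fixed $d$, the sum over $k$ and $u$ is
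$$\prod_{p\nmid2d}\Big(1+(1+\chi_d(p))\frac{p^{-1-z_3}-p^{-2-z_0}}{1-p^{-1-z_3}}\Big)=\zeta(1+z_3)L(1+z_3,\chi_d)B_d.$$
The Euler factors of $B_d$ have the form $1+\alpha_p+\beta_p\chi_d(p)+\gamma_p1_{p\mid d}$, where $\alpha_p,\beta_p\ll p^{-3/2}$ and $\gamma_p\ll p^{-3/4}$ are holomorphic and independent of $d$. Thus $B_d=\sum_{j,t}b_{j,t}\chi_d(j)1_{t\mid d}$ with $b_{j,t}\ll j^{-3/2+\eps}t^{-3/4+\eps}$.

For $d\le D$, the P\'olya--Vinogradov inequality lets us truncate the series for $L$ at $n\le D^{3/4}$, with error $O((1+|z_3|)D^{-1/5})$. Apply \eqref{pv} to $\chi_d(jn)$. The errors total $O(D^{3/4})$. The main terms have $jn$ a square, so their sum over $n$ can be completed at a cost of $O(D^{3/4})$. Hence
$$\sum_{d\le D}\mu^2(d)L(1+z_3,\chi_d)B_d=C(z_0,z_3)D+O\big((1+|z_3|)D^{9/10}\big)$$
with $C$ regular. Partial summation now proves regularity.

In both cases the value at $0$ is a product of local means. For odd $p$, the local factor of $r$ has mean $1-p^{-2}$ over $(a,d)$ if $p\nmid ku$, and mean $1-p^{-1}$ if $p\mid ku$. So the factor at $p$ is
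$$\Big(1-\frac1p\Big)\Big(1-\frac1{p^2}\Big)+\Big(\frac1p-\frac1{p^2}\Big)\Big(1-\frac1p\Big)=\Big(1-\frac1p\Big)^2\Big(1+\frac2p\Big).$$
At $p=2$ only the first term is present, which gives $\frac38$ instead of $\frac12$.
\end{proof}

Apply Mellin inversion to the two cutoffs in \eqref{model}, using variables $w_1,w_2$ of real part $\frac1{10}\operatorname{Re}s$, and substitute into \eqref{dir}. The $z_i$ become linear forms in $s,w,w_1,w_2$, and $z_1,z_2,z_3$ have positive real part. Lemma \ref{contour} applies with $j=3$ to the seven forms $w,s-w,w_1,w_2,z_1,z_2,z_3$. This gives the asymptotic formula. As before, the leading coefficient is
$$\tfrac12\cdot\tfrac34\mathfrak S\operatorname{vol}\{(t_a,t_d,t_f)\in\R_+^3:t_a+t_d\le1,\ t_f\le\min(1,2t_a+t_d)\}.$$
The volume is $\frac5{12}$, so this equals $\frac5{32}\mathfrak S$. Theorem \ref{main1} is proved.

\section{Bounds for primes in short intervals}\label{sec-prime}

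We now prove Theorem \ref{main2}. Put $\gamma:=\eta/1000$ and $\delta:=\gamma/2$. After splitting the interval we may assume that $H\le N/2$. Three of the four bounds follow from constructions in \cite{ET}.

For the lower bounds, \cite[\S5]{ET} gives, for each type, a family of primitive residue classes with moduli $q\ll N^{0.3}$ and $\sum1/\phi(q)\gg\log^3N$. A prime in $(N,2N]$ receives a different solution from each class of the family that contains it. The moduli are $4acf$ and $4acd-1$ respectively, so each $q$ occurs at most $\tau(q)^2+\tau(q+1)^2$ times. Apply \eqref{bv}, removing these multiplicities by Cauchy--Schwarz and the trivial bound $O(H/q)$. Both sums are then $\gg H\log^2N$.

For the Type II upper bound, \cite[\S9]{ET} covers the solutions by a family of residue classes, counted with multiplicity, with moduli $q\ll N^{4/5}$ and $\sum1/\phi(q)\ll\log^3N$. The bound follows from \eqref{brun}.

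It remains to bound the number of Type I solutions, and we may assume that $y\le z$. By Lemma \ref{param} we have $acd\asymp N$, $f\ll N$ and $ce\ge2a$. We divide into four cases.

\smallskip
\emph{Case 1: $c>N^\gamma$.} For fixed $a,d,f$, the prime lies in one class modulo $4ad\ll N^{1-\gamma}$. By \eqref{brun} and \eqref{et}, the contribution is
$$\ll\frac H{\log N}\sum_{ad\le N}\frac{\tau(4a^2d+1)}{\phi(ad)}\ll H\log^2N.$$

\emph{Case 2: $a>fN^\gamma$.} For fixed $c,d,f$, the prime lies in one of $\rho_d(f)$ classes modulo $4cdf\ll N^{1-\gamma}$. With $\sigma:=1+1/\log N$, a comparison of Euler products gives $\sum_{f\le N}\rho_d(f)/\phi(f)\ll\zeta(\sigma)L(\sigma,\chi_d)$. By \eqref{brun} and \eqref{Lmean}, the contribution is again $O(H\log^2N)$.

\smallskip
For the remaining solutions we fix $c\le N^\gamma$ and sieve. Let $\Phi$ be smooth with $1_{[0,1]}\le\Phi\le1_{[-1,2]}$, and let $\lambda_q$ be the sieve weights in \eqref{sieve}. For any $k$, the indicator function of the primes in $(N,N+H]$ is at most
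\begin{equation}\label{major}
\Phi\Big(\frac{n-N}H\Big)\sum_{q\mid n,\ (q,k)=1}\lambda_q .
\end{equation}
We insert this with $n=4acd-f$ and localise the variables smoothly and dyadically. This gives $N^\delta$-weights $W$ with $X\asymp N/c$, and coefficients $G=1_{q\mid n}$ with $q\le N^\gamma$.

\smallskip
\emph{Case 3: $A\le D^{1+\eta}$.} Drop the condition that $d$ be square-free, and take $k=c$. Apply Proposition \ref{longd}, with $e$ and $f$ interchanged when $e\ll f$. Summed over $c$, $q$ and the scales, the errors are $O(N^{1-\eta+2\gamma+\eps})=O(H)$.

If $f\ll e$, the main term is a sum over $a,f$ with $(f,2a)=1$. For each such pair, $n$ runs through a progression of difference $4acf$. A prime $p\nmid c$ divides $n$ with density $0$ if $p\mid2af$, and with density $1/p$ otherwise. Also $f^{-1}\int W(a,t,f)\,dt\ll H/(acf)$. By \eqref{sieve}, the main terms total
$$\ll\frac H{\log N}\sum_{a,c,f\ll N}\frac1{\phi(acf)}\ll H\log^2N.$$

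If $e\ll f$, the main term is a sum over $a,e$. Now $n=(4abd-1)/e$ runs through a primitive progression of difference $4ab$, where $b=ce-a\ge1$. In the same way the main terms total
\begin{equation}\label{abc}
\ll\frac H{\log N}\sum_{\substack{a,c,e\le N^2\\b\ge1}}\frac1{\phi(a)\phi(c)e}\cdot\frac b{\phi(b)} .
\end{equation}
We have $(b/\phi(b))^2\ll\sum_{t\mid b,\ t\le\sqrt b}\tau(t)/t$. In a dyadic box for $(a,c,e)$, the longer of $c$ and $e$ has length $\gg t$. The mean of $(c,t)$ and of $(e,t)$ is $O(\tau(t))$, so the condition $t\mid ce-a$ has density $O(\tau(t)/t)$. Hence $b/\phi(b)$ has bounded mean square on every box, as does $ac/(\phi(a)\phi(c))$. By Cauchy--Schwarz, \eqref{abc} is $O(H\log^2N)$.

\smallskip
\emph{Case 4: $A>D^{1+\eta}$.} Since we are outside Cases 1 and 2, both $e$ and $f$ are $\gg AN^{-\gamma}$. So Proposition \ref{orbit} applies to each square-free $d$, with $P\gg N^{\eta/4}$. Take $k=2cd$ in \eqref{major}. The errors total $O(N^{1-\eta/96+5\gamma})=O(H)$.

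Let $q$ be square-free and coprime to $2cd$. The group $\Gamma_0(4d)$ maps onto $\mathrm{SL}_2(\Z/q\Z)$, which acts transitively on the binary forms modulo $q$ of a given unit discriminant. Every orbit in $\QQ$ is therefore equidistributed on the quadric $ef-4da^2=1$ modulo $q$.

Modulo a prime $p\mid q$ this quadric has $p^2+\chi_d(p)p$ points. Those with $f=4acd$ are given by $4ad(ce-a)=1$, and there are $p-1$ of them. Hence $\sigma_d(1_{q\mid n})=g(q)\sigma_d(1)$, where $g$ is multiplicative and
$$\frac1p-\frac2{p^2}\le g(p)=\frac{p-1}{p^2+\chi_d(p)p}\le\frac1p .$$
We have $\iint W\,da\,df/f\ll H/(cd)$, and each pair $(c,d)$ occurs at $O(\log N)$ scales. By \eqref{sieve}, \eqref{sigma} and \eqref{Lmean}, the main terms total
$$\ll H\sum_{c\le N}\frac1{\phi(c)}\sum_{d\le N}\frac{L(1,\chi_d)}{\phi(d)}\ll H\log^2N.$$
This finishes the proof of Theorem \ref{main2}.

\appendix
\section{Standard results}

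\subsection*{Primes and sieves}
For $(a,q)=1$ and $H>q$, the Brun--Titchmarsh inequality \cite{MV} states that
\begin{equation}\label{brun}
\pi(N+H;q,a)-\pi(N;q,a)\le\frac{2H}{\phi(q)\log(H/q)} .
\end{equation}
The Bombieri--Vinogradov theorem in short intervals \cite{PPS} implies, for $N^{0.9}\le H\le N$ and any $B$, that
\begin{equation}\label{bv}
\sum_{q\le N^{1/3}}\max_{(a,q)=1}\Big|\sum_{\substack{N<p\le N+H\\p\equiv a\bmod q}}\log p-\frac H{\phi(q)}\Big|\ll_B\frac H{\log^BN}.
\end{equation}
The fundamental lemma \cite[Lemma 6.8]{FI2} supplies weights $|\lambda_q|\le1$, supported on square-free $q\le N^\gamma$, with $\lambda_1=1$ and $\sum_{q\mid n}\lambda_q\ge0$ for all $n$. For every multiplicative $g$ with $0\le g(p)\le1/p$ they satisfy
\begin{equation}\label{sieve}
\sum_q\lambda_qg(q)\ll\prod_{p<N^{\gamma/10}}(1-g(p)).
\end{equation}
Summing \cite[(8.2)]{ET} over dyadic ranges gives
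\begin{equation}\label{et}
\sum_{ad\le N}\frac{\tau(4a^2d+1)}{\phi(ad)}\ll\log^3N.
\end{equation}

\subsection*{Character sums}
For any modulus $a$ and any interval $I$ of integers, we have \cite{CS}
\begin{equation}\label{fourth}
\frac1{\phi(a)}\sum_{\chi\ne\chi_0}\Big|\sum_{n\in I}\chi(n)\Big|^4\ll a^\eps|I|^2 .
\end{equation}
For odd non-square $n$, the map $d\mapsto(\frac dn)$ is a non-principal character. The identity $\mu^2(d)=\sum_{j^2\mid d}\mu(j)$ and the P\'olya--Vinogradov inequality therefore give
\begin{equation}\label{pv}
\sum_{d\le D,\ t\mid d}\mu^2(d)\chi_d(n)=c(n,t)D+O\big((D/t)^{1/2}n^{1/4}(nt)^\eps\big).
\end{equation}
Here $c(n,t)\ll1/t$ is the product of the local means, and it vanishes unless $n$ is a square.

Similarly, for $1\le\sigma\le2$ and $d\le D$ we have $L(\sigma,\chi_d)=\sum_{n\le D^{2/3}}\chi_d(n)n^{-\sigma}+O(1)$. Squaring and applying P\'olya--Vinogradov in $d$ gives $\sum_{d\le D}L(\sigma,\chi_d)^2\ll D$. By Cauchy--Schwarz on dyadic ranges,
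\begin{equation}\label{Lmean}
\sum_{d\le N}\frac{L(\sigma,\chi_d)}{\phi(d)}\ll\log N .
\end{equation}

\subsection*{Lattices}
If a lattice $\LL\subset\R^n$ has successive minima $\lambda_1,\dots,\lambda_n$ with respect to a symmetric box $\mathcal C$, then (see \cite[\S3.5]{TV})
\begin{equation}\label{minima}
|\LL\cap t\mathcal C|\asymp_n\prod_i\max(1,t/\lambda_i).
\end{equation}

\subsection*{Automorphic kernels}
Let $g$ be an even, compactly supported $C^2$ function whose transform $h(t):=\int g(r)\exp(irt)\,dr$ is $O((1+|t|)^{-4})$ in horizontal strips. Define a function of $\varrho=\varrho(z,z')$ by
$$k(z,z'):=-\frac1{\pi\sqrt2}\int_\varrho^\infty\frac{g'(r)\,dr}{\sqrt{\cosh r-\cosh\varrho}} .$$
For a congruence subgroup $\Gamma'$ of $\mathrm{PSL}_2(\Z)$, we have \cite[\S1.8 and Theorem 7.4]{Iw}
\begin{align}
\int_\R k(x+iy,x'+iy')\,dx'&=\sqrt{yy'}\,g(\log(y'/y)),\label{abel}\\
\sum_{\gamma\in\Gamma'}k(z,\gamma z')&=\int h(t_\varphi)\varphi(z)\overline{\varphi(z')}\,d\varphi .\label{pretrace}
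\end{align}
The last integral combines the discrete and continuous spectra of $\Gamma'\backslash\HH$, with eigenvalues $\frac14+t_\varphi^2$. Apart from the constant function, which has $t_\varphi=i/2$, Selberg's theorem \cite{Se} gives $t_\varphi\in\R\cup i[-\frac14,\frac14]$.

Let $g_1$ be an even $C^2$ function supported on $[-1,1]$, and let $R\ge4$. The formula for $k$ gives directly
\begin{equation}\label{kbound}
k\ll\begin{cases}\|g_1''\|_\infty1_{\cosh\varrho\le2}&\text{if }g=g_1,\\[2pt]
R^{-1/2}\|g_1'\|_\infty1_{\cosh\varrho\le2R}&\text{if }g(r)=g_1(r-\log R)+g_1(r+\log R).\end{cases}
\end{equation}

\begin{thebibliography}{99}

\bibitem{BT} V. Batyrev and Yu. Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. \textbf{7} (1998), 15--53.

\bibitem{Bu} D. A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.

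\bibitem{CS} T. Cochrane and S. Shi, \emph{The congruence $x_1x_2\equiv x_3x_4\pmod m$ and mean values of character sums}, J. Number Theory \textbf{130} (2010), 767--785.

\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Equidistribution of roots of a quadratic congruence to prime moduli}, Ann. of Math. \textbf{141} (1995), 423--441.

\bibitem{ET} C. Elsholtz and T. Tao, \emph{Counting the number of solutions to the Erd\H{o}s--Straus equation on unit fractions}, J. Aust. Math. Soc. \textbf{94} (2013), 50--105; arXiv:1107.1010.

\bibitem{FI1} J. Friedlander and H. Iwaniec, \emph{Incomplete Kloosterman sums and a divisor problem}, Ann. of Math. \textbf{121} (1985), 319--350.

\bibitem{FI2} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.

\bibitem{GM1} L. Grimmelt and J. Merikoski, \emph{Weighted averages of $\mathrm{SL}_2(\R)$ automorphic kernel, Part I: non-oscillatory functions}, arXiv:2505.00489.

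\bibitem{GM2} L. Grimmelt and J. Merikoski, \emph{On the greatest prime factor and uniform equidistribution of quadratic polynomials}, arXiv:2505.00493.

\bibitem{Ho} C. Hooley, \emph{On the number of divisors of quadratic polynomials}, Acta Math. \textbf{110} (1963), 97--114.

\bibitem{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{Ji} X. Jiang, \emph{Counting Type I and Type II solutions of the Erd\H{o}s--Straus equation: concentration, local obstructions, and a pointwise comparison}, arXiv:2609.09204.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

\bibitem{PPS} A. Perelli, J. Pintz and S. Salerno, \emph{Bombieri's theorem in short intervals}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{11} (1984), 529--539.

\bibitem{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. \textbf{8} (1965), 1--15.

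\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge Univ. Press, 2006.

\bibitem{Tr} D. Trybushnyi, \emph{The exponent $3/4$ for the exceptional sets of the equations $K/n=1/x+1/y+1/z$}, arXiv:2611.14167.

\bibitem{V} R. C. Vaughan, \emph{On a problem of Erd\H{o}s, Straus and Schinzel}, Mathematika \textbf{17} (1970), 193--198.

\end{thebibliography}

\end{document}
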